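\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Col}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Oboz}{Notation}
\newtheorem{Zam}{Remark}
\renewcommand{\labelenumi}{\arabic{enumi})}
\newcommand{\YF}{\mathbb{YF}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Sharp limit theorems for the common suffix on the Martin boundary of the Young--Fibonacci graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A Fibonacci word is a finite word in the digits $1$ and $2$. Its rank is the sum of its digits, and the words of each rank are counted by a Fibonacci number. These words are the vertices of the Young--Fibonacci graph. To go up along an edge, one either turns the leftmost one into a two, or inserts a one that has only twos to its left. The graph is the Hasse diagram of a $1$-differential modular lattice, found by Stanley \cite{St} and Fomin \cite{Fo}, and it is a close relative of the Young graph.

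A measure on infinite paths is central if initial segments with the same endpoint are equally likely. The Martin boundary consists of the central measures that are limits of uniform measures on paths to remote vertices. Goodman and Kerov \cite{GK}, building on Okada's work \cite{Ok}, showed that it consists of the Plancherel measure and of measures $\mu_{w,\beta}$. Here $\beta\in(0,1]$, and $w$ is a left-infinite word in which the positions $g$ of the twos satisfy $\sum 1/g<\infty$. The Plancherel measure is ergodic by a theorem of Gnedin and Kerov \cite{GnK}, and the other measures are ergodic by the work of Bochkov and Evtushevsky \cite{I,II,BE}. More recent asymptotic results concern the Plancherel measure \cite{EP} and clone Schur measures \cite{PS}.

Let $V_n$ be the vertex of rank $n$ on a path with law $\mu_{w,\beta}$, and let $H_n$ be the rank of the longest common suffix of $V_n$ and $w$. The main theorem of \cite{I} says that if $\beta=1$ and $\delta\in(0,1)$ is fixed, then $\PP(H_n<(1-\delta)n)\to0$. Its proof gives the bound $3n(2/3)^{\delta n/2}$ for large $n$. For $\beta<1$, the strongest earlier statement about $H_n$ that we know of is that $H_n\to\infty$ in probability \cite{II,BE}. It is extended to the $r$-differential graphs in \cite{Er}.

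The aim of this paper is to determine the behaviour of $H_n$ for every pair $(w,\beta)$, with no regularity assumption on $w$. We prove that
$$H_n/n\to\beta^2\quad\text{almost surely},$$
and we find the sharp form of this law. Put $\theta(n)=\sum_{g>n}1/g$.
\begin{itemize}
\item For $\beta=1$, Theorem \ref{main} shows that the fixed $\delta$ of \cite{I} can be lowered to the threshold $2\theta(n)$ and no further, the constant $2$ included. It also gives the almost sure upper envelope of $n-H_n$ and the asymptotic law of $H_n$, and it determines $\PP(H_n<(1-\delta)n)$ up to a factor $e^{o(n)}$. This probability always decays faster than any exponential.
\item For $\beta<1$, Theorem \ref{second} gives a central limit theorem, a law of the iterated logarithm and a large deviation principle, all with explicit constants.
\end{itemize}
Corollary \ref{c1} treats regular words. For example, if $\beta=1$ and the twos stand at the perfect squares, then $n-H_n\sim2\sqrt n$ almost surely. Corollary \ref{c2} is a central limit theorem for $\beta=1$. Corollary \ref{c3} describes the part of $V_n$ to the left of the common suffix.

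The proofs rest on a construction of $\mu_{w,\beta}$ from independent uniform variables and a Poisson process. It starts from the classical recursion for the number of paths, see \cite[(3.4)]{GnK}. The Plancherel measure was obtained from independent variables in \cite{GnK}, and a different, level-by-level probabilistic description of the parameter $\beta$ is given in \cite[Proposition 4.5]{GK}. The idea of following the suffix that a path preserves is from \cite{I}, and the upper bound in part 4 of Theorem \ref{main} refines the estimate made there. We study this suffix through a duality of Siegmund's type \cite{Si}. The dual chain is a P\'olya urn with immigration, a model considered, for instance, in \cite{PRR}.

\section{Preparation for the proof of the main Theorems}

\begin{Oboz}
Let $\YF$ be the set of Fibonacci words, $\varepsilon$ the empty word, $|x|$ the rank of $x$, and $\YF_\infty$ the set of left-infinite words. The rank of the longest common suffix of $x$ and $y$ is $h'(x,y)$. A \emph{path} is a finite or infinite sequence $T=(T(0),T(1),\ldots)$ that starts at $\varepsilon$ and goes up along edges.
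\end{Oboz}

\begin{Oboz}
The \emph{position} of the indicated digit in $u2v$ or $u1v$ is $|v|+1$. Let $G(x)$ be the set of positions of the twos of $x$, and put
$$\pi(x)=\prod_{g\in G(x),\ g>1}\Big(1-\frac1g\Big),\qquad \YF^+_\infty=\{w\in\YF_\infty:\pi(w)>0\}.$$
Thus $w\in\YF_\infty^+$ if and only if $\sum_{g\in G(w)}1/g<\infty$.
\end{Oboz}

The following result serves as the definition of $\mu_{w,\beta}$. The measure $\mu_w$ of \cite{I} is $\mu_{w,1}$.

\begin{theorem}[{\cite[Theorem 8.7]{GK}, see also \cite[Lemma 1]{II}}]\label{gk}
Let $w\in\YF^+_\infty$ and $\beta\in(0,1]$. There are words $y_m\in\YF$ with $h'(y_m,w)\to\infty$ and $\pi(y_m)\to\beta\pi(w)$. For any such words, the uniform measures on the paths to $y_m$ converge, on initial segments of each length, to a central measure $\mu_{w,\beta}$ that depends only on $w$ and $\beta$.
\end{theorem}

\begin{Oboz}
From now on $w\in\YF_\infty^+$ and $\beta\in(0,1]$ are fixed, and implied constants may depend on them. Put $G=G(w)$. The letters $g,g'$ range over $G$ unless stated otherwise. The set $L=\mathbb N_0\setminus G$ consists of the ranks of the suffixes of $w$, and $w[l]$ is the suffix of rank $l\in L$. Put
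$$\theta(x)=\sum_{g>x}\frac1g,\qquad \psi(l)=l\prod_{g>l}\Big(1+\frac2g\Big).$$
For a path $(V_n)$ with law $\mu_{w,\beta}$, put $H_n=h'(V_n,w)\in L$.
\end{Oboz}

\begin{Zam}\label{psi}
Distinct elements of $G$ differ by at least $2$. The ratio $\psi(l)/l$ is nonincreasing and equals $1+O(\theta(l))$. Passing from $l\ge1$ to the next element of $L$ multiplies $\psi$ by $1+\frac1l$ or by $1+\frac2{l(l+3)}$. So $\psi$ is increasing on $L$ and has bounded increments.
\end{Zam}

\begin{Def}
For a path $T$ of length $s\le\infty$ and an integer $0\le\tau\le s$, put
$$(A_\tau T)(r)=\begin{cases}T(r),&r\le\tau,\\ 1\,T(\tau),&r=\tau+1,\\ 2\,T(r-2),&\tau+2\le r\le s+2.\end{cases}$$
\end{Def}

\begin{Prop}\label{bij}
Let $u\in\YF$. The paths to $1u$ are the paths to $u$ extended by one step. Every path to $2u$ has the form $A_\tau T$ for exactly one path $T$ to $u$ and one $\tau\in\{0,\ldots,|u|\}$, and every such $A_\tau T$ is a path to $2u$.
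\end{Prop}
\begin{proof}
The only lower neighbour of $1u$ is $u$. The lower neighbours of $2u$ are $1u$ and the words $2u'$, where $u'$ is a lower neighbour of $u$. So a descent from $2u$ keeps the first digit for some steps, then turns it into a one, and deletes it at the next step. The rank reached at that moment is $\tau$.
\end{proof}

\begin{Def}\label{constr}
Let $\tau_g$, $g\in G$, be independent, with $\tau_g$ uniform on $\{0,\ldots,g-1\}$. Define paths $T_l$ to $w[l]$, for $l\in L$, by $T_0=(\varepsilon)$ and
$$T_{l+1}=(T_l,w[l+1])\ \text{ if } l+1\in L,\qquad T_{l+2}=A_{\tau_{l+1}}T_l\ \text{ if } l+1\in G.$$
Independently, put $t=\log(1/\beta)$ and take a Poisson process on $\mathbb N_0\times[0,t]$ of rate one on each line $\{\tau\}\times[0,t]$.

The twos of $w$ and the Poisson points are called \emph{moves}. The \emph{label} of the two at position $g$ is $\tau_g$, and the label of a point $(\tau,\zeta)$ is $\tau$. The moves are ordered as follows: first the twos by increasing position, then the Poisson points by increasing time $\zeta$.

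Almost surely, for each $n$, only finitely many moves have a label less than $n$. The operation $A_\tau$ does not change the first $n$ steps if $\tau\ge n$. So the paths $T_l$ converge to an infinite path $T_\infty$. Applying $A_\tau$ to $T_\infty$ for each Poisson point $(\tau,\zeta)$, in order, gives a well defined path $V=(V_n)$.
\end{Def}

\begin{Prop}
The path $V$ has law $\mu_{w,\beta}$.
\end{Prop}
\begin{proof}
Take $y_m$ as in Theorem \ref{gk} and put $s_m=h'(y_m,w)$. By Proposition \ref{bij}, a uniform path to $y_m$ is obtained from $T_{s_m}$ by applying the same recursion to the remaining digits of $y_m$, with independent uniform labels. The positions $g>s_m$ of the remaining twos of $y_m$ satisfy
$$\prod(1-1/g)=\pi(y_m)/\pi(w[s_m])\to\beta,\qquad \sum g^{-2}\le1/s_m\to0.$$
Hence $\sum1/g\to t$.

Fix $n$. Each remaining two has a label less than $n$ with probability $n/g$, and such a label is uniform on $\{0,\ldots,n-1\}$. So the list of these labels converges in law to a list of independent uniform labels whose length is Poisson with mean $nt$. This is the law of the list of labels less than $n$ of the Poisson points. The first $n$ steps depend only on this list and on the first $n$ steps of $T_{s_m}$, which stabilize.
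\end{proof}

\begin{Def}
Fix $n$. We \emph{undo} the moves in reverse order, keeping a counter $r$ that starts at $n$ and writing a word from left to right. A move with label $\tau$ writes nothing if $\tau\ge r$, writes $1$ if $\tau=r-1$, and writes $2$ if $\tau\le r-2$. The digit written is subtracted from the counter, and the new value is denoted by $\rho_\tau(r)$. Thus $(A_\tau T)(r)$ is the written digit, if any, followed by $T(\rho_\tau(r))$.

Let $W_n$ be the counter after all Poisson points are undone. For $l\in L$, let $R_l$ be the counter after the twos with $g>l$ are undone as well. Put
$$S_n=\max\{l\in L: R_l\ge l\}.$$
\end{Def}

\begin{Oboz}
Put $\phi_\tau(x)=x+2\cdot\mathbf 1_{\{\tau<x\}}$. For $l\in L$, let $X_l$ be the result of applying the maps $\phi_{\tau_g}$, $g>l$, to $l$ in increasing order of $g$.
\end{Oboz}

\begin{Prop}\label{struct}
\leavevmode
\begin{enumerate}
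\item If $l\in L$ and $l\ge S_n$, then $V_n=u\,T_l(R_l)$, where $u$ is the word written by the Poisson points and the twos with $g>l$. For $l=S_n$ we have $R_l=l$, so $V_n=u_n\,w[S_n]$, where $u_n$ is the corresponding word $u$. In particular $H_n\ge S_n$.
\item For $l\in L$, the conditions $S_n\ge l$, $R_l\ge l$ and $X_l\le W_n$ are equivalent.
\item $2\,\#\{g>S_n:\tau_g<S_n\}\le W_n-S_n\le2\,\#\{g>S_n:\tau_g<n\}$.
\end{enumerate}
\end{Prop}
\begin{proof}
1) For large $l$ the formula holds and $R_l=W_n<l$. Let $l<l'$ be consecutive in $L$, and suppose that the formula holds for $l'$ and that $R_{l'}<l'$. If $l'=l+1$, then $R_l=R_{l'}\le l$ and $T_{l'}(R_l)=T_l(R_l)$. If $l'=l+2$, then $T_{l'}=A_\tau T_l$ with $\tau\le l$, and $R_l=\rho_\tau(R_{l'})\le l$. In both cases the formula holds for $l$ and $R_l\le l$. This descent continues until $l=S_n$.

2) Considering the cases $x\le\tau$ and $x>\tau$, we get
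\begin{equation}\label{dual}
\rho_\tau(r)\ge x\iff r\ge\phi_\tau(x).
\end{equation}
By iteration, $R_l\ge l$ if and only if $W_n\ge X_l$. The maps $\phi_\tau$ are monotone and $\phi_\tau(l)\le l+2$, so $X_l$ is nondecreasing in $l\in L$. The claim follows.

3) The twos with $g>S_n$ lower the counter from $W_n$ to $S_n$. A two with label at least $n$ writes nothing. A two with label less than $S_n$ leaves the counter above its label, so it writes $2$.
\end{proof}

\begin{Prop}\label{bern}
There is a sequence of independent trials with success probability $\beta^2$ such that $\lfloor W_n/2\rfloor=B_{\lfloor n/2\rfloor}$ for all $n$, where $B_k$ counts the successes in the first $k$ trials. If $\beta=1$, then $W_n=n$.
\end{Prop}
\begin{proof}
Apply the maps $\phi_\tau$ of the Poisson points, in time order, to the numbers $0,2,4,\ldots$ The gap between two consecutive images $x<x'$ grows by $2$ exactly when $x\le\tau<x'$, that is, at rate $x'-x$. Different gaps use disjoint sets of labels. So the half-gaps are independent Yule processes of rate $2$ started from $1$. At time $t$ they are geometric on $\{1,2,\ldots\}$ with parameter $e^{-2t}=\beta^2$. Regard them as the waiting times between successes. By \eqref{dual}, $W_n\ge2k$ if and only if the $k$th success occurs within the first $n/2$ trials.
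\end{proof}

\begin{Lemma}\label{coarse}
For each $\eta>0$, the probabilities $\PP(W_n-S_n>\eta n)$ and $\PP(H_n-S_n>\eta n)$ decay faster than any exponential in $n$. Almost surely, $S_n/n\to\beta^2$ and $H_n/n\to\beta^2$.
\end{Lemma}
\begin{proof}
The number $Z_n=\#\{g:\tau_g<n\}$ is a sum of independent indicators. By dominated convergence, $\EE Z_n=\sum_g\min(1,n/g)=o(n)$. Since $\PP(Z_n\ge k)\le(e\,\EE Z_n/k)^k$, the probability $\PP(Z_n>\eta n)$ decays faster than any exponential. By Proposition \ref{struct}, $W_n-S_n\le2Z_n$.

The part of $w$ between the ranks $S_n$ and $H_n$ is a suffix of $u_n$. It contains at most $Z_n$ twos, since every $g\le n$ is counted by $Z_n$. The word $u_n$ contains at most $Z_n+J_n$ ones, where $J_n$ counts the ones written by Poisson points. So $H_n-S_n\le3Z_n+J_n$. In reversed time, the Poisson points write ones at rate $1$ while the counter is positive. Hence $J_n$ is stochastically dominated by a Poisson variable with mean $t$. This proves the first claim. The second follows from the Borel--Cantelli lemma and Proposition \ref{bern}.
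\end{proof}

\begin{Lemma}\label{acc}
For $s\in L$ and $x\ge1$,
$$\PP(S_n=s<H_n)\le\frac1{s+1},\qquad \PP(\exists n:\ S_n\ge x,\ H_n>S_n+1)\le2\theta(x)+\frac4x.$$
In particular, almost surely $H_n\le S_n+1$ for all large $n$.
\end{Lemma}
\begin{proof}
Let $S_n=s<H_n$. We consider only the Poisson points and the twos with $g>s$. Any of these moves with label less than $s$ writes a $2$. There are three cases.

$1^\circ$ $s+1\in G$. Then $R_{s+2}\le s+1$ and $R_s=s$, so the two at $s+1$ does not write a $2$. Hence $\tau_{s+1}=s$.

$2^\circ$ $s+1\in L$ and $s+2\in G$. Then $u_n$ ends with a $1$. This digit is written by a move with label $s$, and no earlier move has a smaller label. Hence $\tau_{s+2}\ge s$.

$3^\circ$ $s+1,s+2\in L$. Again $u_n$ ends with a $1$, written by a move with label $s$, and no earlier move has a smaller label. If $H_n>s+1$, then $u_n$ ends with $11$. In that case there are at least two moves with label at most $s+1$, and the first two of them have labels in $\{s,s+1\}$.

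In all three cases, the first move with label at most $s$ exists and has label $s$. Given which moves have label at most $s$, their labels are independent and uniform. This proves the first bound. For the same reason, the last event described in $3^\circ$ has probability at most $4/(s+2)^2$, and it does not depend on $n$. In cases $1^\circ$ and $2^\circ$, some $g>s$ satisfies $\tau_g\ge g-2$, which has probability at most $2/g$ for a given $g$. Summing over $g>x$ and $s\ge x$ gives the second bound. The last claim follows because $S_n\to\infty$.
\end{proof}

\begin{Oboz}
For $l\in L$ and $g>l$, put
$$p_{l,g}=\frac lg\prod_{l<g'<g}\Big(1+\frac2{g'}\Big),\qquad \sigma^2(l)=4\sum_{g>l}p_{l,g}(1-p_{l,g}).$$
Let $\widetilde X_l=l+2\sum_{g>l}\xi_g$, where the $\xi_g$ are independent Bernoulli variables with parameters $p_{l,g}$. Thus $\Var\widetilde X_l=\sigma^2(l)$.
\end{Oboz}

\begin{Lemma}\label{urn}
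For $l\in L$, both $X_l$ and $\widetilde X_l$ have mean $\psi(l)$ and variance $O(l\theta(l))$. The total variation distance between their laws is at most $\theta(l)e^{\theta(l)}$.
\end{Lemma}
\begin{proof}
We may assume $l\ge1$. Let $g_1<g_2<\ldots$ be the elements of $G$ above $l$, and put $\Pi_j=\prod_{i\le j}(1+2/g_i)\le e^{2\theta(l)}$. Then $X_l=\lim x_j$, where
\begin{equation}\label{chain}
x_0=l,\qquad x_j=x_{j-1}+2I_j,\qquad I_j=\mathbf 1_{\{\tau_{g_j}<x_{j-1}\}}.
\end{equation}
Since $x_{j-1}\le l+2(j-1)<g_j$, the conditional probability of $I_j=1$ given the past is $x_{j-1}/g_j$. So $x_j/\Pi_j$ is a martingale with increments $2(I_j-x_{j-1}/g_j)/\Pi_j$. Hence $\EE x_j=l\Pi_j$ and $p_j:=\EE I_j=p_{l,g_j}$, which gives both means. Also $0<p_1<1$ and $p_{j+1}/p_j=(g_j+2)/g_{j+1}\le1$. Therefore
$$\Var x_{j-1}\le4\Pi_{j-1}^2\sum_{i<j}\frac{p_i(1-p_i)}{\Pi_i^2}\le4\Pi_{j-1}^2(1-p_j)\,l\sum_{i<j}\frac1{g_i}.$$
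This bounds $\Var X_l$, and $\sigma^2(l)\le2(\psi(l)-l)$ bounds the other variance.

The relative entropy of a Bernoulli law with parameter $p'$ with respect to one with parameter $p$ is at most $(p'-p)^2/(p(1-p))$. By the chain rule, the relative entropy of the sequence $(I_j)$ with respect to $(\xi_{g_j})$ is at most
$$\sum_j\frac{\Var x_{j-1}}{g_j^2p_j(1-p_j)}\le4\sum_{i<j}\frac{\Pi_{j-1}}{g_ig_j}\le2e^{2\theta(l)}\theta(l)^2.$$
Pinsker's inequality completes the proof.
\end{proof}

\section{Proof of the main Theorem for $\beta=1$}

\begin{Oboz}
Call a positive sequence $a_n\to\infty$ \emph{admissible} if, from some point on, $a_n$ is nondecreasing and $a_n/n$ is nonincreasing. Put
$$\kappa=\limsup_{n\to\infty}\frac{2n\theta(n)}{a_n}\in[0,\infty].$$
Let $C_n=\#\{g>n:\tau_g<n\}$. This is a sum of independent Bernoulli variables with parameters $n/g$, $g>n$.
\end{Oboz}

\begin{theorem}\label{main}
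Let $w\in\YF_\infty^+$, let $\beta=1$, and let $(a_n)$ be admissible.
\begin{enumerate}
\item For $c>0$,
\begin{align*}
\lim_{n\to\infty}\PP(n-H_n\le ca_n)&=1\quad\text{if } c>\kappa,\\
\liminf_{n\to\infty}\PP(n-H_n\le ca_n)&=0\quad\text{if } c<\kappa.
\end{align*}
\item Let $\Lambda=\limsup_n(n-H_n)/a_n$. If $a_n/\log\log n\to\infty$, then $\Lambda=\kappa$ almost surely. If $a_n/n^\gamma$ is eventually nonincreasing for some $\gamma<1$, then, however slowly $a_n$ grows, almost surely
$$\Lambda=\inf\Big\{c>0:\ \sum_n\frac1n\,\PP(2C_n>ca_n)<\infty\Big\}.$$
\item We have
$$\sup_{l\in L}\big|\PP(H_n\ge l)-\PP(\widetilde X_l\le n)\big|=O\Big(\theta(n/2)+\frac1n\Big).$$
\item Fix $\eta>0$. For $l\in L$ with $\eta n\le l\le n$, put $k=\lfloor(n-l)/2\rfloor+1$ and
$$U=l(l+2)\cdots(l+2k-2)\sum_{l<g_1<\cdots<g_k}\frac1{g_1\cdots g_k}.$$
Then, uniformly in $l$,
$$e^{-o(n)}\,U\le\PP(H_n<l)\le U.$$
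\end{enumerate}
\end{theorem}

\begin{Zam}
The main theorem of \cite{I} is the case $a_n=n$ of part 1. The probability estimated there is the one in part 4, with $l$ the least element of $L$ that is at least $(1-\delta)n$. Then $k=\delta n/2+O(1)$ and $U\le(en\theta(l)/k)^k$, where $\theta(l)\to0$.
\end{Zam}

For part 4 we must show that accidental agreement of $V_n$ with $w$ does not absorb too much of the rare event $S_n<l$.

\begin{Lemma}\label{flip}
If $\beta=1$ and $l\in L$, $l\le n$, then $\PP(2\le R_l<l)\le(l+1)\,\PP(H_n<l)$.
\end{Lemma}
\begin{proof}
Condition on the labels $\tau_g$ with $g>l$, and suppose that $r=R_l$ satisfies $2\le r<l$. By Proposition \ref{struct}, $V_n=u\,T_l(r)$, where $u$ is nonempty and is determined by these labels. The path $T_l$ is independent of them. There are three cases.

$1^\circ$ Some $g$ lies in $[r,l)$. Take the largest one. The word $T_l(r)=T_{g+1}(r)$ begins with $1$ if $\tau_g=r-1$, and with $2$ if $\tau_g=0$. At least one of these two words is not a suffix of $w$. So $H_n<l$ with conditional probability at least $1/l$.

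$2^\circ$ There is no such $g$, and $u$ ends with $2$. Then $w[l]=1^{l-r}w[r]$ and $T_l(r)=w[r]$, so $H_n=r<l$.

$3^\circ$ There is no such $g$, and $u$ ends with $1$. Let the two at position $g'$ write this last digit. Then $\tau_{g'}=r$, and the twos between $l$ and $g'$ have labels at least $r$. Change $\tau_{g'}$ to $r-1$. Now $g'$ writes a $2$, the twos between $l$ and $g'$ still write nothing, and $R_l=r-1$. The new $V_n$ has a suffix of rank $r+1$ that begins with $2$, while $w[r+1]$ begins with $1$. So $H_n<l$ after the change. For fixed $g'$ and $r$ the change preserves measure. It is injective, because $g'$ is still the last two above $l$ to write and $r=R_l+1$.

Cases $1^\circ$ and $2^\circ$ together have probability at most $l\,\PP(H_n<l)$, and case $3^\circ$ has probability at most $\PP(H_n<l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that $W_n=n$. Admissibility implies $a_{n'}/a_n\to1$ whenever $n'/n\to1$. For $q>1$, put
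$$m_i=\lceil q^i\rceil,\qquad M_i=\#\{g>m_{i-1}:\tau_g<m_{i+1}\}.$$
By Lemma \ref{coarse} and Proposition \ref{struct}, almost surely for all large $i$,
\begin{equation}\label{block}
n-H_n\le n-S_n\le2M_i\qquad(m_i\le n<m_{i+1}).
\end{equation}

\emph{Part 1 and the first claim of part 2.} Let $c>\kappa$ and choose $q$ with $q^2\kappa<c$. The variable $M_i$ is a sum of independent indicators, and $\EE M_i\le m_{i+1}\theta(m_{i-1})$. So $\limsup 2\,\EE M_i/a_{m_i}\le q^2\kappa<c$. Chernoff's bound gives $\PP(2M_i>ca_{m_i})\le\exp(-ba_{m_i})$ for some $b>0$ and all large $i$. This tends to zero, and it is summable if $a_n/\log\log n\to\infty$. With \eqref{block}, this proves both upper bounds.

Let $0<c<c'<c''<\kappa$. If $n\in G$, then $n+1\in L$ and $\theta(n+1)=\theta(n)$. So $2l\theta(l)>c''a_l$ for infinitely many $l\in L$. For these $l$ put $n=l+\lfloor c'a_l\rfloor$. Then $n/l\to1$, since $\theta(l)\to0$. We have $X_l\ge l+2C_l$ and $\Var C_l\le\EE C_l=l\theta(l)\to\infty$. So, with probability tending to one, $X_l>n$, that is, $S_n<l$. By Lemma \ref{acc}, with probability tending to one $H_n\le l$, and then $n-H_n>ca_n$. This proves the second claim of part 1, and it also shows that $\Lambda\ge\kappa$ almost surely.

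\emph{The second claim of part 2.} Suppose that the series converges for some $c>0$. Let $i$ be large and $m_{i-2}\le n<m_{i-1}$. Given the set of twos counted by $M_i$, each of them is counted by $C_n$ independently, with probability at least $m_{i-2}/m_{i+1}\ge q^{-4}$. By the law of large numbers,
$$\PP(2M_i>q^5ca_{m_i})\le2\,\PP(2C_n>ca_n).$$
The sum of $1/n$ over these $n$ tends to $\log q$, so the left side is summable in $i$. By \eqref{block}, $\Lambda\le q^5c$ almost surely. Letting $q\downarrow1$ gives $\Lambda\le c$.

For the converse, put $\Lambda'=\limsup2C_n/a_n$, which is almost surely constant by Kolmogorov's zero--one law. We claim that $\Lambda\ge\Lambda'$. For large $l\in L$, take $n=l+2C_l-1<X_l$. Then $H_n\le S_n+1\le l$, so $n-H_n\ge2C_l-1$. Also $n/l\to1$, because $C_l\le Z_l=o(l)$ almost surely. Since $C_l\le C_{l+1}$ for $l\in G$, the claim follows. It remains to show that the series converges whenever $\Lambda'<c'<c$.

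Choose $n_j\in[2^j,2^{j+1})$ maximizing $\PP(2C_n>ca_n)$, and let $E_j=\{2C_{n_j}>ca_{n_j}\}$. It suffices to show that $\sum\PP(E_j)<\infty$. Fix a large $j_0$ such that, with probability at least $3/4$, we have $2C_{n_i}\le c'a_{n_i}$ for all $i\ge j_0$.

Let $j\ge j_0$ and $k_j=\lfloor ca_{n_j}/2\rfloor+1\le ca_{n_j}$. Condition on $E_j$ and on the set $\Gamma$ of the $k_j$ smallest positions counted by $C_{n_j}$. The labels remain independent. Those in $\Gamma$ are uniform on $\{0,\ldots,n_j-1\}$, and the others are stochastically at least as large as before. So, with conditional probability at least $3/4$, the twos outside $\Gamma$ contribute at most $c'a_{n_i}$ to $2C_{n_i}$ for all $i\ge j_0$. By Markov's inequality, the conditional probability that $\Gamma$ contributes more than $(c-c')a_{n_i}$ for some $i\in[j_0,j-K]$ is at most
$$\sum_{j_0\le i\le j-K}\frac{2k_jn_i}{(c-c')n_ja_{n_i}}\le\frac{2c}{c-c'}\sum_{i\le j-K}\Big(\frac{n_i}{n_j}\Big)^{1-\gamma}\le\frac14,$$
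if $K$ is a large enough constant. Hence $E_j'=E_j\setminus\bigcup_{j_0\le i\le j-K}E_i$ has probability at least $\PP(E_j)/2$. At most $K$ of the events $E_j'$ can occur together, so $\sum_{j\ge j_0}\PP(E_j)\le2K$.

\emph{Part 3.} Let $l_0$ be the least element of $L$ with $l_0\ge n/2$. For large $n$ and $l\le l_0$ we have $\psi(l)\le2n/3$. By Lemma \ref{urn} and Chebyshev's inequality, $\PP(X_l>n)$ and $\PP(\widetilde X_l>n)$ are $O(1/n)$. This settles the case $l\le l_0$ and shows that $\PP(S_n<n/2)=O(1/n)$.

Let $l>l_0$. If $S_n<l\le H_n$, then $S_n<n/2$, or $S_n\ge n/2$ and $H_n>S_n+1$, or $S_n=l-1<H_n$. By Lemma \ref{acc},
$$\PP(H_n\ge l)=\PP(X_l\le n)+O(\theta(n/2)+1/n).$$
Lemma \ref{urn} allows us to replace $X_l$ by $\widetilde X_l$.

\emph{Part 4.} For a set $\Gamma=\{g_1<\cdots<g_k\}$ of positions above $l$, let $E_\Gamma$ be the event that $\tau_{g_i}<l+2(i-1)$ for all $i$. Since $l+2(i-1)<g_i$, we have $\sum_\Gamma\PP(E_\Gamma)=U$. The event $X_l>n$ means that the chain \eqref{chain} jumps at least $k$ times, so it is the union of the events $E_\Gamma$. Thus $\PP(H_n<l)\le\PP(X_l>n)\le U$.

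For the lower bound, put $M=\#\{g>l:\tau_g<n\}$ and $m=\lceil2n\theta(l)\rceil=o(n)$. Given $E_\Gamma$, the twos outside $\Gamma$ contribute at most $n\theta(l)$ to $M$ on average. So $\PP(M\le k+m\mid E_\Gamma)\ge1/2$. Since $l+2k-2\le n$, on the event $M\le k+m$ at most $\binom{k+m}{m}=e^{o(n)}$ of the events $E_\Gamma$ occur. Therefore
$$\PP(X_l>n,\ M\le k+m)\ge e^{-o(n)}U.$$
On this event $R_l<l$, and $R_l\ge n-2M\ge l-2-2m\ge2$ for large $n$. Lemma \ref{flip} completes the proof.
\end{proof}

\section{Proof of the main Theorem for $\beta<1$}

\begin{theorem}\label{second}
Let $w\in\YF_\infty^+$ and $\beta\in(0,1)$, and put $v=2\beta^2(1-\beta^2)$.
\begin{enumerate}
\item Almost surely $H_n/n\to\beta^2$, and for each choice of sign
$$\limsup_{n\to\infty}\ \pm\frac{\psi(H_n)-\beta^2n}{\sqrt{2vn\log\log n}}=1.$$
\item The law of $(\psi(H_n)-\beta^2n)/\sqrt{vn}$ tends to the standard normal law.
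\item The sequence $H_n/n$ satisfies the large deviation principle on $[0,1]$ with speed $n$ and rate function
$$\mathcal I(x)=\frac x2\log\frac x{\beta^2}+\frac{1-x}2\log\frac{1-x}{1-\beta^2}.$$
\end{enumerate}
\end{theorem}

\begin{Zam}
The word $w$ enters only through the deterministic function $\psi$. By Remark \ref{psi}, one may replace $\psi(H_n)$ by $H_n$ if $\theta(n)=o(n^{-1/2})$.
\end{Zam}

\begin{Prop}\label{rev}
The sequence $X_l/\psi(l)$, $l\in L\setminus\{0\}$, is a reverse martingale.
\end{Prop}
\begin{proof}
Let $l<l'$. Denote by $x\le x'$ the values of the chains \eqref{chain} started from $l$ and $l'$, just before the two at $g>l'$ acts. Let $\mathcal G$ be generated by the variables $\max(\tau_g,x'-1)$, $g>l'$. These determine the chain started from $l'$. They also determine every chain started from $l''>l'$, since such a chain stays above it.

Given $\mathcal G$, the labels of the twos below $l'$ keep their law, and the labels at the jumps of $x'$ are independent and uniform on $\{0,\ldots,x'-1\}$. At such a jump, $x$ jumps with probability $x/x'$, and at the other twos it does not move. So $x/x'$ is conditionally a bounded martingale. Its initial mean is
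$$\frac l{l'}\prod_{l<g<l'}\Big(1+\frac2g\Big)=\frac{\psi(l)}{\psi(l')}.$$
Hence $\EE(X_l\mid\mathcal G)=X_{l'}\psi(l)/\psi(l')$.
\end{proof}

\begin{Lemma}\label{max}
Put $\Delta_x=\max\{|X_l-\psi(l)|:l\in L,\ x\le l\le2x\}$, and fix $\eta,K>0$. For all large $x$ and all $1\le y\le x^{1/4}$,
$$\PP(\Delta_x>\eta y\sqrt x)\le2e^{-Ky^2}.$$
\end{Lemma}
\begin{proof}
We first show that if $\theta(l)\le1/6$ and $|\lambda|\le1/4$, then
\begin{equation}\label{mgf}
\EE e^{\lambda(X_l-\psi(l))}\le e^{32\,l\theta(l)\lambda^2}.
\end{equation}
Use the notation of \eqref{chain}. Fix $J$, and put $\lambda_J=\lambda$ and $\lambda_{j-1}=\lambda_j+(e^{2\lambda_j}-1)/g_j$. Conditioning on the past and using $1+z\le e^z$, we get $\EE e^{\lambda_jx_j}\le\EE e^{\lambda_{j-1}x_{j-1}}$.

For $|z|\le1/2$ we have $|e^{2z}-1|\le4|z|$ and $e^{2z}-1\le2z+4z^2$. The first inequality gives, by induction, $|\lambda_j|\le e^{4\theta(l)}|\lambda|\le2|\lambda|$. The second then gives $\lambda_{j-1}\le(1+2/g_j)\lambda_j+16\lambda^2/g_j$. Since $\Pi_J\le2$, it follows that $\lambda_0\le\Pi_J\lambda+32\theta(l)\lambda^2$. Now \eqref{mgf} follows from $\EE e^{\lambda x_J}\le e^{\lambda_0l}$ and Fatou's lemma.

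Let $l_0$ be the least element of $L$ with $l_0\ge x$. By Proposition \ref{rev}, $N_l=\psi(l_0)(X_l/\psi(l)-1)$ is a reverse martingale for $l\ge l_0$, and $N_{l_0}=X_{l_0}-\psi(l_0)$. By Remark \ref{psi}, $|X_l-\psi(l)|\le2|N_l|$ for $l_0\le l\le2x$. Doob's inequality and \eqref{mgf} give, for $0<\lambda\le1/4$,
$$\PP(\Delta_x>\eta y\sqrt x)\le2\exp\big(-\lambda\eta y\sqrt x/2+32\,l_0\theta(l_0)\lambda^2\big).$$
Take $\lambda=4Ky/(\eta\sqrt x)$ and use $\theta(l_0)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Proposition \ref{bern}, $W_n=2B_{\lfloor n/2\rfloor}+O(1)$. The classical theorems for Bernoulli trials therefore give all three statements with $W_n$ in place of $\psi(H_n)$ and $H_n$. By Lemma \ref{coarse}, $H_n/n\to\beta^2$ almost surely, and $H_n/n$ and $W_n/n$ are exponentially equivalent. This proves part 3, by \cite[Theorem 4.2.13]{DZ}.

Let $S_n^+$ be the element of $L$ that follows $S_n$. By Proposition \ref{struct}, $X_{S_n}\le W_n<X_{S_n^+}$. By Lemma \ref{acc} and Remark \ref{psi}, almost surely for large $n$,
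$$|\psi(H_n)-W_n|\le|X_{S_n}-\psi(S_n)|+|X_{S_n^+}-\psi(S_n^+)|+O(1).$$
Apply Lemma \ref{max} with $x=2^i$, $y=\sqrt{\log\log x}$ and $K=2$. By the Borel--Cantelli lemma, the right side is almost surely $o(\sqrt{n\log\log n})$, which proves part 1. Now apply the lemma with $x=\frac23\beta^2n$, $y=1$ and arbitrary $K$. Since $S_n/n\to\beta^2$, the right side divided by $\sqrt n$ tends to zero in probability, which proves part 2.
\end{proof}

\section{Proof of Corollary \ref{c1}}

\begin{Col}\label{c1}
Let $w\in\YF^+_\infty$ and $\beta=1$.
\begin{enumerate}
\item Suppose that $n\theta(n)/\log\log n\to\infty$, and that $\theta(n')/\theta(n)\to1$ whenever $n\to\infty$ and $n'/n\to1$. Then $n-H_n\sim2n\theta(n)$ almost surely.
\item Suppose that the position of the $j$th two is asymptotic to $bj^\alpha$, where $b>0$ and $\alpha>1$. Then almost surely
$$n-H_n\sim\frac2{\alpha-1}\Big(\frac nb\Big)^{1/\alpha},$$
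and for each $\delta\in(0,1)$
$$\log\PP(H_n<(1-\delta)n)=-\frac{(\alpha-1)\delta}2\,n\log n+O(n).$$
\end{enumerate}
\end{Col}
\begin{proof}
1) Keep the notation of \eqref{block} and put $M_i'=\#\{g>m_{i+1}:\tau_g<m_{i-1}\}$. By Proposition \ref{struct} and Lemmas \ref{coarse} and \ref{acc}, almost surely
$$2M_i'-1\le n-H_n\le2M_i$$
for large $i$ and $m_i\le n<m_{i+1}$. Moreover,
$$m_{i-1}\theta(m_{i+1})=\EE M_i'\le\EE M_i\le m_{i+1}\theta(m_{i-1}).$$
Given $\eta>0$, take $q$ close to $1$. Then for large $i$ both outer terms are within a factor $1\pm\eta$ of $n\theta(n)$. They grow faster than $\log i$, so Chernoff's bound and the Borel--Cantelli lemma give the claim.

2) Here $n\theta(n)\sim(n/b)^{1/\alpha}/(\alpha-1)$, so part 1 applies. Now use part 4 of Theorem \ref{main} with $l=(1-\delta)n+O(1)$ and $k=\delta n/2+O(1)$. The product in $U$ equals $n^ke^{O(n)}$. The first $k$ positions above $l$ are $O(n^\alpha)$, so the sum in $U$ is at least $n^{-\alpha k}e^{-O(n)}$. This sum is also at most $n^{-\alpha k}\prod_g(1+n^\alpha/g)$. The logarithm of the last product is $O(n)$, by comparison with $n\int_0^\infty\log(1+z^{-\alpha})\,dz$. Thus $U=n^{(1-\alpha)k}e^{O(n)}$.
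\end{proof}

\section{Proof of Corollary \ref{c2}}

\begin{Oboz}
Let $l_n$ be the largest $l\in L$ with $\psi(l)\le n$, and put $s_n=\max(\sigma(l_n),1)$.
\end{Oboz}

\begin{Col}\label{c2}
Let $w\in\YF_\infty^+$ and $\beta=1$. The sequence $(\psi(H_n)-n)/s_n$ is tight. Along any subsequence on which $s_n\to\infty$, it converges in law to the standard normal law.
\end{Col}
\begin{proof}
We have $p_{l,g}=\psi(l)/\chi_g$, where $\chi_g=\psi(g+1)(g+2)/(g+1)$. For large $g$ we have $g\le\chi_g\le\psi(g+1)+2$. Let $l<l'$ be large elements of $L$, and put $D=\psi(l')-\psi(l)$. Then $|p_{l',g}-p_{l,g}|\le D/g$ for $g>l'$, and $1-p_{l,g}\le(D+2)/g$ for $l<g<l'$. Hence
$$|\sigma^2(l')-\sigma^2(l)|\le4(D+2)\theta(l).$$

Fix $z\in\mathbb R$, and let $l$ be the least element of $L$ with $\psi(l)\ge n+zs_n$. Since $s_n=O(\sqrt n)$, we have $l\sim n$. By Remark \ref{psi}, $\psi(l)=n+zs_n+O(1)$ with a constant independent of $z$. So $\sigma^2(l)=\sigma^2(l_n)+o(s_n)$. By part 3 of Theorem \ref{main},
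$$\PP(\psi(H_n)\ge n+zs_n)=\PP\big(\widetilde X_l-\psi(l)\le-zs_n+O(1)\big)+o(1).$$
The variable $\widetilde X_l-\psi(l)$ is a centred sum of independent, uniformly bounded terms, with variance $\sigma^2(l)$. Chebyshev's inequality gives tightness, and Lindeberg's theorem gives the normal limit.
\end{proof}

\section{Proof of Corollary \ref{c3}}

For the Plancherel measure, the runs of twos converge to the GEM$(1/2)$ law \cite{GnK}. The following is the counterpart for the other boundary measures.

\begin{Col}\label{c3}
Let $w\in\YF_\infty^+$ and $\beta\in(0,1]$. Consider the ones of $V_n$ that lie to the left of its longest common suffix with $w$. Their positions, divided by $n$, converge in law to the Poisson process on $[\beta^2,1]$ with intensity $dx/(2x)$. In particular, if $\beta=1$, then $V_n=2^{(n-H_n)/2}\,w[H_n]$ with probability tending to one.
\end{Col}
\begin{proof}
By Lemmas \ref{coarse} and \ref{acc}, for every small $\eta>0$,
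$$\PP(H_n\ne S_n)\le o(1)+\sum_{|s-\beta^2n|\le\eta n}\frac1{s+1}=O(\eta)+o(1).$$
So it suffices to consider the ones of $u_n$. Given the later moves, the two at $g$ writes a one with probability at most $1/g$. Hence the probability that a two above $S_n$ writes a one is at most $\PP(S_n<\beta^2n/2)+\theta(\beta^2n/2)$, which tends to zero.

Let $r(\zeta)$ be the counter after the Poisson points with times in $[t-\zeta,t]$ are undone. By Proposition \ref{bern}, applied with $e^{-\zeta}$ in place of $\beta$, we have $r(\zeta)/n\to e^{-2\zeta}$ in probability. By monotonicity this convergence is uniform on $[0,t]$. While the counter is positive, ones are written at the times $\zeta$ of a Poisson process of rate $1$, and a one written at time $\zeta$ has position $r(\zeta)+1$. The map $\zeta\mapsto e^{-2\zeta}$ sends Lebesgue measure on $[0,t]$ to $dx/(2x)$ on $[\beta^2,1]$.
\end{proof}

\end{document}
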